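\documentclass{article}
\usepackage{times}
\usepackage{amsmath}
\newcommand{\dd}{\mbox{d}}
\newcommand{\av}{\mathsf{E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\begin{document}
\begin{titlepage}
\title{Bogoliubov's Theory with Impurities: \\
Exact Bounds at the Quantum Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
This essay proves that the compressibility of the impure Bogoliubov theory
cannot vanish, and that its screening length cannot diverge, at any nonzero
density.  The bounds hold at the quantum critical point, where they supply
an input that the scaling arguments for $z=d$ and $z=1$ had to assume.  A
sharp, explicit version is proved for Josephson junction arrays.
\end{abstract}
\end{titlepage}

Bogoliubov's theory of the repulsive Bose gas \cite{Bogoliubov},
supplemented with a random potential, is the usual starting point for
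describing how a superfluid turns into an insulator at zero temperature.
Few of its critical properties have been claimed to be exact.  The two
principal ones, which are central to Schakel's essay \cite{Schakel},
concern the dynamic exponent: $z=d$ for neutral bosons in $d$ space
dimensions \cite{FF,FWGF}, and $z=1$ for bosons with a $1/|\bx|$-Coulomb
repulsion \cite{FGG}.  Both rest on an assumption about the static density
response at the transition.  Here we bound this response from below,
starting from the microscopic Hamiltonian and using neither perturbation
theory nor any hypothesis about the critical point.

The role of the response is seen in the effective theory for the phase
field $\varphi$, whose quadratic part reads
\begin{equation} \label{eff}
{\cal L}^{(2)}_{\rm eff} = \frac{1}{2} \left[ \chi(\bk)\, k_0^2 -
\frac{\rho_{\rm s}}{m^2}\, \bk^2 \right] |\varphi(k_0,\bk)|^2 .
\end{equation}
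Here $\rho_{\rm s}$ is the superfluid mass density and $\chi(\bk)$ is the
static response of the density to an external potential.  In a neutral
system of density $\bar n$ and compressibility $\kappa$, the response is
identified at long wavelengths with $\bar n^2\kappa$.  In a charged system
the Coulomb potential has the Fourier transform
\begin{equation} \label{coulomb}
V(\bk) = c_d\, e^2 |\bk|^{1-d}, \qquad c_2 = 2\pi, \quad c_3 = 4\pi,
\end{equation}
and the long-wavelength limit $V(\bk)\chi(\bk) \to e^2/\hat e^2$ defines the
renormalized charge $\hat e$.  Hyperscaling, applied to Eq.\ (\ref{eff}),
predicts that
\begin{equation} \label{hyper}
\kappa \sim \xi^{z-d}, \qquad \hat e^2 \sim \xi^{1-z}
\end{equation}
when the correlation length $\xi$ diverges.  Within scaling theory, a
divergence of $\kappa$ is excluded by the bound $\nu \geq 2/d$ on the
correlation length exponent \cite{CCFS}, so that $z \leq d$.  That $\kappa$
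does not vanish is a separate assumption (see Ref.\ \cite{NgSo} for a clear
account), as is the nonsingular behavior of $\hat e$.

This assumption is not innocent.  The compressibility does vanish in a Mott
insulator and in a Mott glass \cite{IPR}.  For the impure two-dimensional
electron gas, Si and Varma \cite{SiVa} predicted that it vanishes at the
metal-insulator transition, with a diverging screening length.  The
strongest support for the assumption is due to Pollet, Prokof'ev, Svistunov,
and Troyer \cite{PPST}.  They argued from rare superfluid regions that bosons
with bounded on-site disorder are compressible on and near the critical
line.  Their argument assumes that the critical disorder strength depends
continuously on the shape of the disorder distribution and is not extremal
in it, and it gives no quantitative bound.  Weichman and Mukhopadhyay
\cite{WeMu} also expect a nonzero $\kappa$, but they dispute the first
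relation in Eq.\ (\ref{hyper}).  The critical theory remains unsettled
\cite{RBR}.

Rigorous lower bounds are available for particles that do not interact.
There, $\bar n^2\kappa$ is the density of states, whose positivity goes back
to Wegner \cite{Wegner,HiMu,Gebert}.  Others apply to classical fluids at
positive temperature \cite{DoMi,Ginibre}.  For clean quantum liquids,
$\chi(\bk)$ is bounded below by means of Puff's third-moment sum rule
\cite{Puff,DaSt}, which amounts to deforming the state slightly.  With
impurities this bound becomes useless at small $\bk$, because pulling the
particles away from the impurities costs an energy that does not tend to
zero with $\bk$.  Our remedy is to deform the impurity field along with the
state, in a way that preserves its probability distribution.  The idea is
borrowed from the statistical tilt symmetry of pinned elastic media
\cite{SVBO,HwFi}.  To our knowledge, the resulting bounds are the first
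rigorous ones for interacting particles that cover the critical point.

To be precise, we consider $N$ bosons in a periodic box of volume
$\Omega=L^d$, with $d \leq 3$ and $\bar n = N/\Omega$.  We set
$\hbar=k_{\rm B}=1$.  The Hamiltonian is
\begin{equation} \label{H}
H = K + \sum_{i<j} v(\bx_i-\bx_j) + H_{\rm C} - \sum_j \psi(\bx_j), \qquad
K = -\sum_j \frac{\nabla_j^2}{2m}.
\end{equation}
The smooth, even potential $v \geq 0$ is a regularized contact repulsion.
The term $H_{\rm C}$ is the Coulomb energy in a uniform neutralizing
background, that is, the pair potential with Fourier coefficients $V(\bp)$
for $\bp \neq 0$ and zero for $\bp=0$.  We require that $v(0)>0$ or $e>0$,
and we put $e=0$ in $d=1$.  The impurities are described by the Gaussian
random field
\begin{equation} \label{psi}
\psi(\bx) = \int \dd^d y \; g(\bx-\by)\, W(\by),
\end{equation}
where $W$ is unit white noise and the smooth function $g$ sets the strength
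and the correlation length.  Both $v$ and $g$ have finite range, and we
choose the unit of length so that they vanish for $|\bx| \geq 1$.

We write $\langle\cdots\rangle$ for the average in the Gibbs state $\Gamma$
of a given sample, and $\av$ for the average over samples.  At $T=0$,
$\Gamma$ is the normalized projector on the ground states.  Let $\bar F(a)$
be the averaged free energy when the term $-a\sum_j \cos (\bk\cdot\bx_j)$ is
added to $H$, and let $\bar F=\bar F(0)$.  The two response functions are
\begin{equation} \label{def}
\frac{1}{\kappa} = \Omega\, \frac{\partial^2 \bar F}{\partial\Omega^2}
\bigg|_N , \qquad
\chi(\bk) = \liminf_{a\to 0} \frac{4\,[\bar F(0)-\bar F(a)]}{\Omega a^2}.
\end{equation}
For $T>0$, the second expression is the ordinary Kubo response.  Our main
result is the following.

{\it Given $n_1$ and $T_1$, there is a finite constant $B$, depending only
on $n_1$, $T_1$, $d$, $m$, $e$, $v$, and $g$, such that for all $L \geq 8$,
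$\bar n \leq n_1$, and $0 \leq T \leq T_1$,}
\begin{equation} \label{main}
\frac{1}{\kappa} \leq B, \qquad
\chi(\bk) \geq \frac{1}{V(\bk) + B/\bar n^2} \quad (0<|\bk|\leq 1).
\end{equation}
{\it The same holds for fermions, with or without spin.}

No differentiability is presupposed in the first inequality.  We prove it
in the form
\begin{equation} \label{second}
\bar F\big|_{(1+t)\Omega} + \bar F\big|_{(1-t)\Omega} -
2\bar F\big|_{\Omega} \leq B\,\Omega\, t^2, \qquad |t| \leq \tfrac12,
\end{equation}
which is inherited by any thermodynamic limit.  In what follows, $C$ denotes
a constant with the same dependence as $B$, whose value may change from line
to line.

We begin by showing that the separate terms in Eq.\ (\ref{H}) have bounded
averages per unit volume.  Following Ewald, we split the Coulomb potential
into a short-range and a long-range part, given in real and in Fourier space
by
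\begin{equation} \label{ewald}
w_\alpha(\bx) = \frac{2e^2}{\sqrt\pi}\int_\alpha^\infty \dd u \,
{\rm e}^{-u^2\bx^2}, \qquad
V_\alpha(\bp) = 2\pi^{(d-1)/2} e^2 \int_0^\alpha \frac{\dd u}{u^d} \,
{\rm e}^{-\bp^2/4u^2}.
\end{equation}
For each fixed $\alpha>0$, the energy $H_{\rm C}$ then equals
$H^{\rm s}_\alpha + H^{\rm l}_\alpha$ up to a number of size at most
$C\Omega$, where
\begin{equation}
H^{\rm s}_\alpha = \sum_{i<j} w_\alpha(\bx_i-\bx_j), \qquad
H^{\rm l}_\alpha = \frac{1}{2\Omega}\sum_{\bp\neq 0}
V_\alpha(\bp)\,|\rho_\bp|^2 .
\end{equation}
Here $\rho_\bp = \sum_j {\rm e}^{-i\bp\cdot\bx_j}$, and a sum over periodic
images is understood in $H^{\rm s}_\alpha$.  Both operators are nonnegative.

Taking the constant wave function as a trial state gives
$\bar F \leq C\Omega$, since the Coulomb and impurity terms average to zero.
For fermions we use the spin-polarized Fermi sea instead, whose exchange
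energy is negative.  For a bound in the other direction, let $S$ be the
entropy of $\Gamma$.  Comparison with a free Bose gas of mass $2m$ at
chemical potential $-1$ gives
\begin{equation}
\tfrac12\langle K\rangle - TS \geq -N + T\sum_\bp
\ln\left(1-{\rm e}^{-(1+\bp^2/4m)/T}\right) \geq -C\Omega .
\end{equation}
The same estimate holds for fermions if the sum also runs over spin.

Next, divide the box into equal cubes $Q$, of a size independent of $L$ up
to a factor of 2.  We take them so small that $v+w_1 \geq 4b$ for any two
points in the same cube, with some constant $b>0$.  If $N_Q$ is the number
of particles in $Q$, then
\begin{equation}
\sum_{i<j} v(\bx_i-\bx_j) + H_1^{\rm s} \geq 2b\sum_Q N_Q(N_Q-1),
\end{equation}
while
\begin{equation}
\sum_j \psi(\bx_j) \leq b\sum_Q N_Q^2 + \frac{1}{4b}\sum_Q \sup_Q \psi^2 .
\end{equation}
All derivatives of $\psi$ have finite variance, so Sobolev's inequality
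gives $\av \sup_Q \psi^2 \leq C$.  Inserting these estimates in
$\av[\langle H\rangle - TS] \leq C\Omega$, we find that $\av\langle
K\rangle$ and $\av\sum_Q\langle N_Q^2\rangle$ are at most $C\Omega$.  The
impurity energy is then bounded by $C\Omega$ in absolute value, and hence so
is $\av\langle H_{\rm C}\rangle$.  Using the splitting once more with
$\alpha=\frac12$ and with $\alpha=3$, we arrive at
\begin{equation} \label{apriori}
\av\Big\langle K + \sum_Q N_Q^2 + H^{\rm s}_{1/2} + H^{\rm l}_3
\Big\rangle + \big|\av\langle H_{\rm C}\rangle\big| \leq C\,\Omega .
\end{equation}

We now come to the deformation.  Let $f$ be a smooth invertible map from the
box onto a periodic box, possibly of a different size, and let $J$ be its
Jacobian.  We carry along both the wave functions and the noise:
\begin{equation} \label{carry}
\Psi'\big(f(\bx_1),\dots,f(\bx_N)\big) =
\frac{\Psi(\bx_1,\dots,\bx_N)}{\prod_j \sqrt{J(\bx_j)}}, \qquad
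W'\big(f(\by)\big) = \frac{W(\by)}{\sqrt{J(\by)}} .
\end{equation}
The first map is unitary, so it turns $\Gamma$ into a state $\Gamma'$ with
the same entropy.  The second means that $\int h\,W' = \int
\sqrt{J}\,(h\circ f)\,W$ for every test function $h$.  Since $h \mapsto
\sqrt{J}\,(h\circ f)$ preserves the $L^2$ norm, $W'$ is again unit white
noise.  The impurity field $\psi'$ built from $W'$ therefore has exactly the
distribution prescribed by Eq.\ (\ref{psi}).  A displaced particle
experiences the potential
\begin{equation} \label{psiprime}
\psi'\big(f(\bx)\big) = \int \dd^d y \; g\big(f(\bx)-f(\by)\big)
\sqrt{J(\by)}\; W(\by).
\end{equation}
This depends on the strain but not on the displacement itself, which is why
the cost of depinning disappears.

We use $\Gamma'$ as a trial state for the sample $\psi'$, whose Hamiltonian
we call $H'$.  Two families of maps are needed, both with $|t|\leq\frac12$:
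\begin{equation} \label{maps}
f(\bx) = (1+t)^{1/d}\,\bx, \qquad
f(\bx) = \bx + t\,\frac{\bk}{\bk^2}\,\sin(\bk\cdot\bx).
\end{equation}
The first is a dilation and the second a compression wave.  In either case
we write
\begin{equation}
D(t) = \av\left[{\rm Tr}\,\Gamma' H' - {\rm Tr}\,\Gamma H\right]
\end{equation}
for the average energy cost.

The impurity and contact terms can be treated for both maps at once.  For
any two points, $f(\bx)-f(\by)$ has length at least $\frac12|\bx-\by|$, and
its derivatives with respect to $t$ are bounded by $C|\bx-\by|$.  The kernel
in Eq.\ (\ref{psiprime}) thus vanishes for $|\bx-\by|\geq 2$.  Moreover,
each of its derivatives with respect to $\bx$ and $t$ is bounded uniformly
in $|\bk|\leq 1$.  By Sobolev's inequality,
\begin{equation}
\av\,\sup_{\bx\in Q,\; |t|\leq 1/2}
\big|\partial_t^2\,\psi'\big(f(\bx)\big)\big|^2 \leq C .
\end{equation}
By the Schwarz inequality and Eq.\ (\ref{apriori}), the impurities
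contribute at most $C\Omega$ to $|D''(t)|$.  Likewise, $\partial_t^2\,
v(f(\bx_i)-f(\bx_j))$ is bounded and vanishes for $|\bx_i-\bx_j|\geq 2$.
The number of closer pairs is at most $C\sum_Q N_Q^2$, so the contact term
also contributes at most $C\Omega$.

Under the dilation, $K$ and $H_{\rm C}$ are simply multiplied by
$(1+t)^{-2/d}$ and $(1+t)^{-1/d}$, respectively.  Hence $|D''(t)|\leq
C\Omega$ for all $|t|\leq\frac12$.  The variational principle gives $\bar
F|_{(1+t)\Omega} \leq \bar F|_\Omega + D(t)$.  Adding the same inequality
with $t$ replaced by $-t$ proves Eq.\ (\ref{second}).

For the compression wave, we take the first coordinate axis along $\bk$ and
write $k=|\bk|$, so that $J=1+t\cos kx_1$.  The averaged state $\av\,\Gamma$
is translation invariant.  Its particle density $\bar n$ and the part
$e_\parallel$ of its kinetic energy density due to motion along $\bk$ are
therefore constant.  Only that part of the kinetic energy is changed by the
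map.  For each particle, $|\partial_1\Psi|^2$ is replaced by
$J^{-2}|\partial_1\Psi - (\partial_1 J/2J)\Psi|^2$.  The cross term is
proportional to $\partial_1|\Psi|^2$ and averages to zero, which leaves
\begin{equation}
D_K(t) = \int\dd^d x \left[ e_\parallel \left(\frac{1}{J^2}-1\right) +
\frac{\bar n}{8m}\,\frac{(\partial_1 J)^2}{J^4} \right].
\end{equation}
Consequently,
\begin{equation}
D_K''(0) = \frac{\Omega}{2}\left(6 e_\parallel + \frac{\bar n k^2}{4m}\right)
\leq C\,\Omega .
\end{equation}

It remains to consider the Coulomb energy, which we split at $\alpha=1$.
The elementary inequality $\bx^2\,|\partial_1^2\, {\rm e}^{-u^2\bx^2}| \leq
C\,{\rm e}^{-u^2\bx^2/4}$ implies that $\bx^2|\partial_1^2 w_1| \leq
Cw_{1/2}$.  The short-range part thus contributes at most $C\,\av\langle
H^{\rm s}_{1/2}\rangle \leq C\Omega$ to $D''(0)$.  In the long-range part,
$\rho_\bp$ is replaced by $\sum_l J_l(p_1t/k)\,\rho_{\bp+l\bk}$, with $J_l$
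the Bessel functions.  By translation invariance, different Fourier
components are uncorrelated in the averaged state.  We put
$s(\bp)=\av\langle|\rho_\bp|^2\rangle$, and $\phi(\bp)=p_1^2\,V_1(\bp)$ with
$\phi(0)=0$.  Expanding to second order in $t$ and summing by parts, we
obtain
\begin{equation} \label{long}
D_{\rm l}''(0) = \frac{1}{4\Omega k^2}\sum_\bp s(\bp)
\big[\phi(\bp+\bk)+\phi(\bp-\bk)-2\phi(\bp)\big].
\end{equation}
Since $s(0)=N^2$ and $V_1 \leq V$, the term with $\bp=0$ is at most
$\frac12\Omega\,\bar n^2V(\bk)$.

For all other $\bp$, the square bracket in Eq.\ (\ref{long}) is at most
$Ck^2V_3(\bp)$.  To see this, suppose first that $|\bp|\geq 2k$.  Every
$\bp'$ on the segment from $\bp-\bk$ to $\bp+\bk$ then satisfies
$|\bp'|\geq|\bp|/2$, so that
\begin{equation}
\big|\partial_1^2\big(p_1'^{\,2}\,{\rm e}^{-\bp'^2/4u^2}\big)\big| \leq
C\,{\rm e}^{-\bp'^2/8u^2} \leq C\,{\rm e}^{-\bp^2/4(3u)^2}.
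\end{equation}
Integration over $u$ as in Eq.\ (\ref{ewald}) gives the claim.  Suppose next
that $0<|\bp|<2k\leq 2$.  Then $\phi(\bp\pm\bk)\leq c_de^2(3k)^{3-d}$,
because $d\leq3$, while $V_3(\bp)\geq C^{-1}e^2k^{1-d}$.  The claim follows
again.  The terms with $\bp\neq0$ therefore add up to at most
$C\,\av\langle H_3^{\rm l}\rangle\leq C\Omega$.

A translation by half a wavelength reverses the sign of $t$, so $D(t)$ is
even.  Collecting all contributions, we have, with $B$ large enough,
\begin{equation}
D(t) \leq \tfrac14\,\Omega\, M t^2 + o(t^2), \qquad M = \bar n^2 V(\bk)+B .
\end{equation}
In the deformed state, the average of $\sum_j\cos(\bk\cdot\bx_j)$ equals
$\bar n\int \dd^d x\, \cos(kx_1+t\sin kx_1) = -\bar n\Omega J_1(t)$.  The
variational principle now yields
\begin{equation}
\bar F(a)-\bar F(0) \leq \Omega\left[\tfrac14 Mt^2 + a\,\bar n J_1(t)\right]
+ o(t^2).
\end{equation}
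Choosing $t=-a\bar n/M$ and letting $a\to0$ at fixed $L$ gives
$\chi(\bk)\geq\bar n^2/M$.  This completes the proof of Eq.\ (\ref{main}).

The constant $B$ is not explicit.  An explicit and optimal one can be
obtained for the phase-only version of the theory, namely a Josephson
junction array with random offset charges $q_x$:
\begin{equation} \label{array}
H = \frac12\sum_{x,y}(n_x-q_x)V_{xy}(n_y-q_y) + H_{\rm J}(\varphi) -
\sum_x a_xn_x .
\end{equation}
Here $x$ runs over any finite set of grains, the $\varphi_x$ are angles,
$n_x=-i\partial/\partial\varphi_x$, and $a_x$ is an external potential.  The
inverse capacitance matrix $V$ is positive definite, with diagonal elements
$V_{xx}=U$.  The Josephson energy $H_{\rm J}$ may be any bounded function of
the phases.  It may contain a magnetic field, and also random couplings as
long as these are independent of the $q_x$.  The offsets matter only modulo
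1.  We take them to be independent, with probability densities $p_x$ on the
unit circle that satisfy $p_x\geq p_0>0$.  Gaussian offsets with any
variance $\Delta>0$ qualify, with $p_0=(2\pi\Delta)^{-1/2}{\rm
e}^{-1/8\Delta}$.  The response is now the matrix
$\chi_{xy}=-\partial^2\bar F/\partial a_x\partial a_y$.

{\it For every $H_{\rm J}$, every $a$, and every $T>0$, we have the matrix
inequality}
\begin{equation} \label{mainarray}
\chi \geq (V+U_*)^{-1}, \qquad U_* = U\left(\frac{1}{p_0}-1\right).
\end{equation}
{\it In particular, if $V_{xy}=U\delta_{xy}$ and $a_x=\mu$, the average
number of bosons per grain satisfies}
\begin{equation} \label{kappaarray}
\frac{\partial\bar n}{\partial\mu}\geq\frac{p_0}{U}.
\end{equation}

Equation (\ref{mainarray}) says that $\bar F(a)+\frac12\,
a\cdot(V+U_*)^{-1}a$ is concave.  In this form it passes to $T=0$ and to
infinite arrays.

To prove it, let $F(q)$ be the free energy of a sample at $a=0$, and denote
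derivatives with respect to the offsets by subscripts.  For $T>0$, the
function $F$ is smooth.  It has period 1 in each $q_x$, because the unitary
operator ${\rm e}^{i\varphi_x}$ shifts $n_x$ by one unit and commutes with
$H_{\rm J}$.  Since $H-\frac12\,q\cdot Vq$ is affine in $q$, the function
$F-\frac12\,q\cdot Vq$ is concave.  Thus, in every sample,
\begin{equation}
M_{xy}=V_{xy}-F_{xy}
\end{equation}
is a nonnegative matrix.  Completing the square shows that the potential $a$
changes the free energy to $F(q+V^{-1}a)-a\cdot q-\frac12\,a\cdot V^{-1}a$.
The shifted offsets obey the same hypothesis as the original ones.  It is
therefore enough to consider $a=0$, where
\begin{equation} \label{chiM}
\chi = V^{-1}(\av M)\,V^{-1}.
\end{equation}

The analog of the deformation (\ref{carry}) is to move each offset around
its circle with velocity $1/p_x(q_x)$, which leaves its distribution
unchanged.  By periodicity, $\int_0^1\dd q_x\,F_{xy}=0$ for every $y$,
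including $y=x$.  Hence
\begin{equation}
\av\,\frac{M_{xy}}{p_x}=V_{xy}, \qquad
\av\,\frac{M_{xy}}{p_xp_y}=V_{xy}\quad(x\neq y), \qquad
\av\,\frac{M_{xx}}{p_x^2}\leq\frac{U}{p_0},
\end{equation}
where the last step uses $M_{xx}\geq0$.  For nonrandom vectors $\alpha$ and
$\beta$, put $\eta_x=\beta_x/p_x(q_x)$.  Then
\begin{equation}
0\leq\av\,(\alpha-\eta)\cdot M(\alpha-\eta) \leq \alpha\cdot(\av M)\alpha -
2\beta\cdot V\alpha+\beta\cdot(V+U_*)\beta .
\end{equation}
The choice $\beta=(V+U_*)^{-1}V\alpha$ gives $\av M\geq V(V+U_*)^{-1}V$.
Together with Eq.\ (\ref{chiM}), this is Eq.\ (\ref{mainarray}).

The constant in Eq.\ (\ref{kappaarray}) cannot be improved.  Consider
decoupled grains at $T=0$, with a common continuous density $p$.  Each $n_x$
is then the integer nearest to $q_x+\mu/U$, so that $\partial\bar
n/\partial\mu=p(\frac12-\mu/U)/U$.  The minimum over $\mu$ is $(\min p)/U$.
No Josephson coupling, however strong or frustrated, can therefore push the
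compressibility below the smallest value it takes for isolated grains.  For
uniformly distributed offsets, $U_*=0$, and tilt symmetry gives the equality
$\chi=V^{-1}$.

For charged arrays there is also a simple bound in the opposite direction,
of the type introduced by Schwartz and Soffer \cite{ScSo}.  Suppose that the
offsets have a common smooth density $p$, and let $I=\int_0^1 p'^2/p$.  The
function $F_x$ is periodic in $q_x$, has zero mean over a period, and has
slope at most $U$.  It follows that $|F_x|\leq U/2$.  Integration by parts
gives
\begin{equation}
(V-V\chi V)_{xy}=\av F_{xy}=-\av\left[F_x\,\frac{p'(q_y)}{p(q_y)}\right].
\end{equation}
The random variables $p'(q_y)/p(q_y)$ are mutually orthogonal, with variance
$I$.  By Bessel's inequality, $\sum_y(\av F_{xy})^2\leq IU^2/4$.  For a
lattice of $L^d$ grains on which $V$ and $\chi$ are translation invariant,
this reads
\begin{equation} \label{bessel}
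\frac{1}{L^d}\sum_\bk V(\bk)^2\,\big[1-V(\bk)\chi(\bk)\big]^2\leq
\frac{IU^2}{4}.
\end{equation}
If $V(\bk)$ behaves as in Eq.\ (\ref{coulomb}) at small $\bk$, then $\int
\dd^dk\,V(\bk)^2$ diverges at the origin for $d\geq2$.  Whenever the limit
defining $\hat e$ exists in the infinite array, Eq.\ (\ref{bessel})
therefore forces $\hat e=e$.  This agrees with the nonrenormalization of the
charge found in field theory \cite{Herbut}.

Let us return to the dynamic exponent.  The bounds (\ref{main}) and
(\ref{mainarray}) make no reference to the distance from the transition.
They show that $\kappa$ stays away from zero, and that $\hat e\leq e$, as
$\xi\to\infty$.  If the hyperscaling relations (\ref{hyper}) hold, it
follows that $z\geq d$ for neutral systems and $z\geq1$ for charged ones.
With the scaling argument for $z\leq d$ recalled above, the neutral case
gives $z=d$ without any further assumption on the compressibility.  For
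charged arrays, Eq.\ (\ref{bessel}) similarly gives $z=1$.

Since Eq.\ (\ref{hyper}) has been questioned, it is useful to see what the
bounds imply for the dynamics without it.  Consider the gas (\ref{H}) at any
$T>0$, however small.  The spectral representation of the averaged response
at imaginary frequency is
\begin{equation}
\chi(\bk,i\omega)=\int_0^\infty\varrho_\bk(\dd\epsilon)\,
\frac{\epsilon^2}{\epsilon^2+\omega^2}, \qquad \omega>0,
\end{equation}
where $\varrho_\bk$ is a positive measure of total weight $\chi(\bk)$.  We
define the characteristic frequency $\omega_\bk$ of density fluctuations as
the smallest median of this measure.  By the continuity equation, the
longitudinal conductivity, defined for unit charge and with respect to the
applied field, is $\sigma(\bk,\omega)=\omega\chi(\bk,i\omega)/k^2$.  The
weight of $\varrho_\bk$ at $\epsilon\geq\omega$ is at most
$2\chi(\bk,i\omega)=2k^2\sigma/\omega$.  Equation (\ref{main}) thus gives a
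rigorous form of the Einstein relation:
\begin{equation} \label{einstein}
\omega_\bk\leq\omega \quad\mbox{whenever}\quad
\omega\geq4k^2\,\sigma(\bk,\omega)\left[V(\bk)+B/\bar n^2\right].
\end{equation}

The $f$-sum rule, $\int\varrho_\bk(\dd\epsilon)\,\epsilon^2=\bar nk^2/m$,
implies that $\sigma\leq\bar n/m\omega$.  Therefore, in every phase,
\begin{equation}
\omega_\bk\leq2k\sqrt{\frac{\bar nV(\bk)+B/\bar n}{m}},
\end{equation}
which has the form of Bogoliubov's phonon for $e=0$.  At the critical point
of a film, the conductivity is expected to remain bounded \cite{FGG}.  If
this is so, say $\sigma\leq\sigma_*$ at small $k$ and $\omega$, then Eq.\
(\ref{einstein}) gives
\begin{equation} \label{film}
\omega_\bk\leq4\sigma_*\left(2\pi e^2k+Bk^2/\bar n^2\right).
\end{equation}
The density then relaxes with an exponent of at least 2 in a neutral film,
and at least 1 in a charged one.  A neutral film with a bounded critical
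conductivity and $z<2$ must therefore have a second, slower time scale.

The table collects what has been proved, together with the consequences that
depend on hyperscaling.

\begin{center}
\begin{tabular}{l|cc}
System & Proved & If Eq.\ (\ref{hyper}) holds \\ \hline \\[-.2cm]
Neutral gas & $1/\kappa\leq B$ & $z\geq d$ \\[.2cm]
Charged gas & $1/\chi(\bk)-V(\bk)\leq B/\bar n^2$ & $z\geq1$ \\[.2cm]
Neutral array & $\partial\bar n/\partial\mu\geq p_0/U$ & $z\geq d$ \\[.2cm]
Charged array & Eqs.\ (\ref{mainarray}) and (\ref{bessel}) & $z=1$ \\[.2cm]
\hline
\end{tabular}
\end{center}

We close with three comments.  First, we have not proved hyperscaling, nor
an upper bound on $\kappa$, and so we do not claim an unconditional proof of
$z=d$.  Our results show that if this equality fails, a vanishing
compressibility is not the reason.  Second, the hypotheses matter.  A
periodic potential cannot be carried along as in Eq.\ (\ref{carry}), and it
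does produce Mott insulators.  Offsets with $p_0=0$ permit Mott insulators
and Mott glasses.  The Bose-Hubbard model considered in Ref.\ \cite{PPST} is
not covered, and our constant $B$ depends on the short-distance cutoffs in
$v$ and $g$.  Third, Eq.\ (\ref{main}) includes the case of fermions with
$v=0$, that is, the electron gas with short-range Gaussian impurities.  In
$d=2$, its equilibrium screening length, $[1/\chi(\bk)-V(\bk)]/2\pi e^2$,
never exceeds $B/2\pi e^2\bar n^2$.  For this model, the vanishing
compressibility and diverging screening length proposed in Ref.\ \cite{SiVa}
cannot occur at any nonzero density.

\end{document}
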